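\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Direct images without good filtrations]{Direct images of coherent $\mathscr{D}$-modules without good filtrations}
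\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara's direct image theorem for analytic $\cD$-modules assumes the existence of a good filtration. We determine the projective morphisms of connected complex manifolds for which this assumption can be dropped: they are the finite maps and the constant maps. For every other projective morphism, coherence fails already for a module whose characteristic variety has dimension one more than that of a holonomic module. We also construct, on every Riemann surface, a locally free $\cD$-module of rank two which has no good filtration.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper answers two questions on coherent analytic $\cD$-modules. Does such a module on a compact manifold always have a global good filtration? Is such a filtration needed for the coherence of its proper direct images?

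Let $f:X\to Y$ be a proper holomorphic map of complex manifolds, with $X$ connected of dimension $n$. Let $\cM$ be a coherent $\cD_X$-module, with characteristic variety $\Char\cM\subset T^*X$ and direct image $f_+\cM$. Kashiwara \cite{K76,K03} extended Grauert's theorem \cite{G60} to this setting: if $\cM$ has a good filtration, then $f_+\cM$ has coherent cohomology. Malgrange \cite{M96,M04} proved that a good filtration exists when $\cM$ is holonomic, that is, when $\dim\Char\cM\le n$. Our main result shows that, apart from two extreme classes of maps, the bound $n$ cannot be improved.

\begin{thm}\label{thm:A}
Assume that $f$ is locally projective.
\begin{enumerate}[\indent a)]
\item If $f$ is finite or constant, the direct image of every coherent $\cD_X$-module has coherent cohomology.
\item Otherwise, there are an open set $Y'\subset Y$ and a coherent $\cD$-module $\cM$ on $f^{-1}(Y')$, with $\dim\Char\cM=n+1$, such that $H^1f_+\cM$ is not coherent.
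\end{enumerate}
\end{thm}

For the projection $\PP^1\times\PP^1\to\PP^1$ one can take $Y'=Y$ (Example \ref{ex:P1}). Good filtrations themselves fail to exist already in dimension one.

\begin{thm}\label{thm:B}
On every connected Riemann surface $X$, there is a locally free $\cD_X$-module $\cM$ of rank two whose only coherent $\cO_X$-submodule is $0$. Moreover, there is a coordinate disc $\Delta\Subset X$ with $H^0(\Delta,\cM)=0$ and $H^1(\Delta,\cM)\neq0$.
\end{thm}

Thus Cartan's Theorems A and B fail for coherent $\cD$-modules. It also follows that every projective manifold of positive dimension carries a coherent analytic $\cD$-module which is not algebraic (Corollary \ref{cor:gaga}).

\subsection{Global good filtrations}
A coherent $\cD$-module has good filtrations locally. On an algebraic variety it has a global one. In the analytic category, the global problem is discussed in \cite{M04,Sab}, and the existence of a filtration is kept as a hypothesis in the finiteness theorems of \cite{K76,HS84,SS94,K03}. On projective manifolds, a positive answer is asserted without proof in the introduction of \cite{E22}. By Corollary \ref{cor:gaga}, this assertion needs a further hypothesis, such as the holonomicity which is assumed in the main theorem of that paper. We are not aware of an earlier counterexample to either of our two questions on a compact manifold.

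The closest earlier examples known to us concern other categories. Malgrange \cite{M96,M04} discusses meromorphic bundles without a global lattice, a phenomenon which he credits to Deligne. Gabber constructed a locally free $\cO$-module of infinite rank on a disc with no non-zero section; see \cite[Example 2.1.6]{C06} and \cite{L24}. The idea of gluing by automorphisms which preserve no filtration is taken from these examples.

\subsection{The case of a curve}
Let $a(z)$ be a function with one essential singularity inside the unit circle and one outside, and put $P=a\,\partial_z$. We glue two copies of $\cD^2$ along the circle, by declaring that a section is a solution of
\begin{equation}\label{eq:intro}
u'+v=Pu,\qquad u+v'=Pv.
\end{equation}
Here $u,u'$ are differential operators defined inside the circle, and $v,v'$ are defined outside. If the order of $u$ is at least that of $v$, the first equation writes $a$ as the quotient of the symbols of $u'$ and $u$. This is impossible because of the inner singularity. The other case is excluded by the second equation and the outer singularity.

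\subsection{The case of a projective morphism}
If $f$ is neither finite nor constant, we find a surface in $X$ which is not contained in a fibre, but which contains a curve of a fibre. A foliation of this surface defines a module with characteristic variety of dimension $n+1$. We glue two copies of the square of this module as in \eqref{eq:intro}, where $P$ is now a symmetry of the foliation. When the surface maps onto a curve, we use a Riccati foliation, whose two irregular singular points produce the essential singularities of $a$.

A finitely generated module over $\cD_{Y,y}$ is countably generated over $\cO_{Y,y}$. The symbol argument above shows that the first direct image is not.

\subsection{Some remarks}
Besides the theorems of Kashiwara and Malgrange, which are stated in Section \ref{S:main} and serve only for the positive results, we use the following standard facts.
\begin{enumerate}[\indent a)]
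\item A good filtration induces a good filtration on any coherent submodule. If $i$ is a closed embedding of codimension $c$, then $i_+$ preserves coherence and adds $c$ to the dimension of the characteristic variety. A right module $\cM$ is the subsheaf of $i_+\cM$ killed by the ideal of the submanifold \cite{K03}.
\item Normalisation, the coherence of finite direct images \cite{GR84}, and Cartan's Theorems A and B for $\cO$-modules.
\item Proper base change, and the Mayer--Vietoris sequences for open and for closed covers \cite[Chapter II]{KS90}.
\item If $s$ is a surjective and $c$ a compact linear map between two Fr\'echet spaces, both continuous, then $s-c$ has finite dimensional cokernel \cite{S53}.
\end{enumerate}

We claim no novelty for Theorem \ref{thm:A} a). The finite case is immediate from Kashiwara's theorem. The constant case follows from the method of Cartan--Serre \cite{CS53}, applied to the resolutions of Forster--Knorr \cite{FK71}; see also the last section of \cite{E22} for $L^2$ de Rham cohomology without good filtrations. Projectivity is used only in b), to find the surface and a meromorphic function on it. We do not know whether b) holds for all proper maps.

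\subsection{Organisation of the paper}
Section \ref{S:main} contains the precise form of the main result. Section \ref{S:glue} introduces the gluing and proves Theorem \ref{thm:B}. In Section \ref{S:crit}, we give a criterion for the cohomology of a glued sheaf not to be countably generated. We apply it in Section \ref{S:neg} to prove Theorem \ref{thm:A} b). Section \ref{S:const} treats constant maps.

All $\cD$-modules are analytic right modules. The statements for left modules follow by tensoring with the inverse of the canonical bundle.

\section{Statement of the main result}\label{S:main}

In Section \ref{s:dir}, we fix the notation and quote two known theorems. In Section \ref{s:state}, we state our result and dispose of its immediate cases.

\subsection{Good filtrations and direct images}\label{s:dir}
Filter $\cD_X$ by the order. A \emph{good filtration} of a coherent $\cD_X$-module $\cM$ is an exhaustive increasing filtration by coherent $\cO_X$-submodules, compatible with that of $\cD_X$ and locally bounded below, such that $\gr\cM$ is locally finitely generated over $\gr\cD_X$.

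For a proper holomorphic map $f:X\to Y$, put
\begin{equation}
\cD_{X\to Y}=\cO_X\otimes_{f^{-1}\cO_Y}f^{-1}\cD_Y,\qquad
f_+\cM=Rf_*\bigl(\cM\otimes^L_{\cD_X}\cD_{X\to Y}\bigr).
\end{equation}
By proper base change, for $y\in Y$,
\begin{equation}\label{eq:stalk}
(H^jf_+\cM)_y=H^j\bigl(f^{-1}(y),\cM\otimes^L_{\cD_X}\cD_{X\to Y}\bigr).
\end{equation}

\begin{thm}[Kashiwara {\cite[Theorem 4.25]{K03}}]\label{thm:K}
If every point of $Y$ has a neighbourhood $Y'$ such that $\cM$ has a good filtration on $f^{-1}(Y')$, then all the $H^jf_+\cM$ are coherent $\cD_Y$-modules.
\end{thm}

\begin{thm}[Malgrange \cite{M04}]\label{thm:M}
Every holonomic $\cD$-module on a complex manifold has a global good filtration.
\end{thm}

\subsection{The direct image theorem}\label{s:state}
The map $f$ is \emph{locally projective} if every point of $Y$ has a neighbourhood $Y'$ such that $f^{-1}(Y')$ has a closed embedding over $Y'$ into some $Y'\times\PP^N$. Let $X$ be connected of dimension $n$.

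\begin{defin}
For an integer $d\ge0$, we say that $f$ has property $(\mathrm{C}_d)$ if, for every open set $Y'\subset Y$ and every coherent $\cD$-module $\cM$ on $f^{-1}(Y')$ with $\dim\Char\cM\le n+d$, all the $H^jf_+\cM$ are coherent.
\end{defin}

Property $(\mathrm{C}_n)$ puts no restriction on the coherent module $\cM$.

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a proper holomorphic map.
\begin{enumerate}[\indent 1)]
\item The map $f$ has property $(\mathrm{C}_0)$.
\item If $f$ is finite or constant, it has property $(\mathrm{C}_d)$ for all $d$.
\item If $f$ is locally projective and is neither finite nor constant, it does not have property $(\mathrm{C}_1)$. More precisely, there are an open set $Y'\subset Y$, a point $y_0\in Y'$, and a coherent module $\cM$ on $f^{-1}(Y')$ with $\dim\Char\cM=n+1$, such that $(H^1f_+\cM)_{y_0}$ is not countably generated over $\cO_{Y,y_0}$.
\end{enumerate}
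In particular, Theorem \ref{thm:A} holds.
\end{thm}

\begin{proof}
Statement 1) follows from Theorems \ref{thm:K} and \ref{thm:M}.

If $f$ is finite, the points of a fibre have disjoint neighbourhoods on which $\cM$ has good filtrations. By properness, their union contains the inverse image of a neighbourhood of the base point, so Theorem \ref{thm:K} applies. The constant case of 2) is proved in Section \ref{S:const}.

The second assertion of 3) is proved in Section \ref{S:neg}. It implies the first, because $\cD_{Y,y_0}$ is countably generated as a right $\cO_{Y,y_0}$-module.
\end{proof}

\section{Gluing along a circle}\label{S:glue}

We introduce the function $a$ in Section \ref{s:a} and the gluing in Section \ref{s:gl}. Theorem \ref{thm:B} is proved in Section \ref{s:curve}.

\subsection{A function with two essential singularities}\label{s:a}
Put
\begin{equation}
\varphi(z)=\frac1z+\frac1{z-2},\qquad a=e^{\varphi},
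\end{equation}
and
\begin{equation}
\Sigma_0=\{|z|=1\},\qquad \Sigma_+=\{|z|\le1\},\qquad \Sigma_-=\Sigma_0\cup[1,2].
\end{equation}
We regard these connected compact sets as subsets of the line $\{w=0\}$ in $\C^2$, with coordinates $(z,w)$. For $\bullet\in\{0,+,-\}$, let $K_\bullet$ be the fraction field of the ring of germs along $\Sigma_\bullet$ of holomorphic functions of $(z,w)$. By restriction, $K_+$ and $K_-$ are subfields of $K_0$.

\begin{lem}\label{lem:indep}
The elements $e^{\lambda\varphi}\in K_0$, $\lambda\in\mathbf{R}$, are linearly independent over $K_+$, and also over $K_-$. In particular, $a\notin K_+$ and $a\notin K_-$.
\end{lem}

\begin{proof}
Take a non-trivial relation $\sum_jr_je^{\lambda_j\varphi}=0$, with distinct $\lambda_j$ and with $r_j$ holomorphic near $\Sigma_\pm$. Divide by the highest power of $w$ which divides all the $r_j$, and set $w=0$. We get a non-trivial relation in which the $r_j$ are holomorphic functions of $z$ on a connected open neighbourhood $\Omega$ of $\Sigma_\pm$. By analytic continuation, it holds on $\Omega\setminus\{0,2\}$.

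Put $z_0=0$ for the sign $+$, and $z_0=2$ for the sign $-$. When $z$ is real and decreases to $z_0$, we have $\varphi(z)=(z-z_0)^{-1}+O(1)$. Among the terms with $r_j\not\equiv0$, the one with the largest $\lambda_j$ then dominates all the others. This is a contradiction.
\end{proof}

\subsection{The glued sheaf}\label{s:gl}
Consider a topological space covered by two open sets $U_+$ and $U_-$, and put $W=U_+\cap U_-$. Let $\cN$ be a sheaf of right modules over a sheaf of rings, and let $P$ be an endomorphism of $\cN_{|W}$.

\begin{defin}
Let $\cN^P$ be the sheaf whose sections over an open set $\Omega$ are the quadruples $u',u\in\cN(\Omega\cap U_+)$, $v,v'\in\cN(\Omega\cap U_-)$, such that on $\Omega\cap W$,
\begin{equation}\label{eq:rel}
u'+v=Pu,\qquad u+v'=Pv.
\end{equation}
\end{defin}

On $W$, any two consecutive terms of the sequence $u',u,v,v'$ can be chosen freely, and they determine the others. So $\cN^P$ is identified with $\cN^2$ on $U_+$ by $(u',u)$, on $U_-$ by $(v,v')$, and on $W$ by $(u,v)$. The transitions from the first two identifications to the third are
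\begin{equation}\label{eq:trans}
(u',u)\mapsto(u,Pu-u'),\qquad (v,v')\mapsto(Pv-v',v).
\end{equation}
By \eqref{eq:trans}, the construction commutes with restriction to a subspace and with tensor product by a left module.

Let $T=T_+\cup T_-$ be a subspace, where $T_\pm\subset U_\pm$ are both open or both closed in $T$. Put $T_0=T_+\cap T_-$. Applying the Mayer--Vietoris connecting map to $(0,h)$, we get a linear map
\begin{equation}
\delta:\Gamma(T_0,\cN)\to H^1(T,\cN^P).
\end{equation}
By \eqref{eq:trans}, $\delta h=0$ if and only if there are $u,u'\in\Gamma(T_+,\cN)$ and $v,v'\in\Gamma(T_-,\cN)$ such that on $T_0$,
\begin{equation}\label{eq:sys}
u'=Pu-v-h,\qquad v'=Pv-u.
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}}\label{s:curve}
Choose a chart of $X$ containing $\{|z|\le3\}$. Put
\[
\Delta=\{|z|<3\},\qquad U_+=\{|z|<5/4\},\qquad U_-=X\setminus\{|z|\le3/4\}.
\]
Let $P$ be the left multiplication by $a\partial_z$ on $\cD_{X|W}$. Then $\cM=(\cD_X)^P$ is a locally free right $\cD_X$-module of rank two.

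Take $T=\Delta$ and $T_\pm=\Delta\cap U_\pm$. These sets are connected. A non-zero differential operator on $T_\pm$ therefore has a finite order, which does not change on restriction to $W$. Let $h$ be a holomorphic function on $W$, and let $u,u',v,v'$ solve \eqref{eq:sys}. We claim that $u=v=0$.

Otherwise, let $k\ge0$ be the largest order of a non-zero operator among $u,v$. If $u$ has order $k$, then $u'$ has order $k+1$, and its leading coefficient is $a$ times that of $u$. This gives $a\in K_+$. If $v$ has order $k$, the second equation gives $a\in K_-$ in the same way. Both conclusions contradict Lemma \ref{lem:indep}, which proves the claim.

Consequently, $v'=0$ and $u'=-h$. Taking $h=0$, we get $H^0(\Delta,\cM)=0$. Taking $h=1/z$, which does not extend to $U_+$, we get $\delta h\neq0$ in $H^1(\Delta,\cM)$.

Let $\mathcal{F}\subset\cM$ be a coherent $\cO_X$-submodule. It has no non-zero section on $\Delta$, so $\mathcal{F}_{|\Delta}=0$ by Cartan's Theorem A. Since $\cM$ has no $\cO_X$-torsion, $\mathcal{F}$ is locally free. As $X$ is connected, $\mathcal{F}=0$. \qed

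\begin{cor}\label{cor:gaga}
Let $X$ be a projective manifold of dimension $n\ge1$. There is a coherent $\cD_X$-module, with characteristic variety of dimension $n+1$, whose only coherent $\cO_X$-submodule is $0$. It has no good filtration, and it is not the analytification of a coherent algebraic $\cD$-module.
\end{cor}

\begin{proof}
Let $i:C\to X$ be a smooth connected projective curve, with ideal $\mathscr{I}$. Let $\cM$ be the module on $C$ given by Theorem \ref{thm:B}. Then $i_+\cM$ is coherent, and its characteristic variety has dimension $2+(n-1)$.

Every germ of $i_+\cM$ is killed by a power of $\mathscr{I}$. So if $\mathcal{F}\subset i_+\cM$ is a non-zero coherent $\cO_X$-submodule, the subsheaf of $\mathcal{F}$ killed by $\mathscr{I}$ is a non-zero coherent $\cO_C$-submodule of $\cM$. This is impossible. The last assertion holds because coherent algebraic $\cD$-modules have good filtrations.
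\end{proof}

\section{A criterion for infinite generation}\label{S:crit}

Here we put the symbol argument of Section \ref{s:curve} in the form needed for direct images. Section \ref{s:symb} contains the algebra, and Section \ref{s:count} its consequence for cohomology. Throughout, $R$ is a commutative noetherian $\C$-algebra acting on the right, and $\eta=(\eta_1,\dots,\eta_m)$ are indeterminates.

\subsection{Symbols}\label{s:symb}
Let $H$ be an $R$-module, with two submodules $H_\pm$ and an endomorphism $P$.

\begin{defin}\label{def:symb}
A \emph{system of symbols} on $(H,H_\pm,P)$ consists of an exhaustive increasing filtration $(F_k)_{k\ge0}$ of $H$ by $R$-submodules with $PF_k\subset F_{k+1}$, of $\C$-linear maps $\sigma_k:F_k\to K_0[\eta]$ for $k\ge1$, and of a non-zero polynomial $p\in(K_+\cap K_-)[\eta]$, such that for $k\ge1$ and $u\in F_k$:
\begin{enumerate}[\indent a)]
\item $\sigma_k(u)=0$ if and only if $u\in F_{k-1}$;
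\item if $u\in H_\pm$, then $\sigma_k(u)\in K_\pm[\eta]$;
\item $\sigma_{k+1}(Pu)=a\,p\,\sigma_k(u)$;
\item for $r\in R$, the coefficients of $\sigma_k(ur)$ lie in the $K_+$-span of the coefficients of $\sigma_k(u)$.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem:key}
Given a system of symbols, let $h\in F_2$. If \eqref{eq:sys} has a solution with $u,u'\in H_+$ and $v,v'\in H_-$, then
\begin{equation}
\sigma_2(h)\in K_+[\eta]+aK_+[\eta].
\end{equation}
\end{lem}

\begin{proof}
Let $k\ge0$ be minimal such that $u,v\in F_k$, and suppose that $k\ge2$. Then $u',v'\in F_{k+1}$. By \eqref{eq:sys}, a) and c),
\[
\sigma_{k+1}(u')=a\,p\,\sigma_k(u),\qquad \sigma_{k+1}(v')=a\,p\,\sigma_k(v).
\]
One of $\sigma_k(u)$ and $\sigma_k(v)$ is non-zero. Comparing a non-zero coefficient in the corresponding equation and using b), we get $a\in K_+$ or $a\in K_-$. This contradicts Lemma \ref{lem:indep}.

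So $u,v\in F_1$ and $u'\in F_2$. Then $\sigma_2(h)=a\,p\,\sigma_1(u)-\sigma_2(u')$, and we conclude by b).
\end{proof}

\subsection{The cohomology of a glued sheaf}\label{s:count}
We use the notation of Section \ref{s:gl}, for a sheaf $\cH$ of $R$-modules.

\begin{prop}\label{prop:crit}
Let $(H,H_\pm,P)$ have a system of symbols. Let $\rho:\Gamma(T_0,\cH)\to H$ be an $R$-linear map which commutes with $P$ and sends the restriction of $\Gamma(T_\pm,\cH)$ into $H_\pm$. Suppose that there are a monomial $\eta^\beta$ and sections $s_\lambda\in\Gamma(T_0,\cH)$, $\lambda\in\mathbf{R}$, with
\begin{equation}\label{eq:slambda}
\rho(s_\lambda)\in F_2,\qquad \sigma_2(\rho(s_\lambda))=e^{\lambda\varphi}\eta^\beta.
\end{equation}
Then $H^1(T,\cH^P)$ is not countably generated over $R$.
\end{prop}

\begin{proof}
Suppose that it is. A countably generated $R$-module is an increasing union of a sequence of noetherian submodules, so each of its submodules is countably generated. Hence there is a countable set $\Lambda\subset\mathbf{R}$ such that every $\delta s_\lambda$ lies in the submodule generated by the $\delta s_\mu$, $\mu\in\Lambda$.

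Choose $\lambda\notin\Lambda\cup\{0,1\}$. There are finitely many $\mu_j\in\Lambda$ and $r_j\in R$ such that $s=s_\lambda-\sum_js_{\mu_j}r_j$ satisfies $\delta s=0$. By \eqref{eq:sys}, Lemma \ref{lem:key} applies to $h=\rho(s)$. Taking the coefficient of $\eta^\beta$ and using d), we obtain
\[
e^{\lambda\varphi}\in K_++K_+e^{\varphi}+\sum_jK_+e^{\mu_j\varphi}.
\]
This contradicts Lemma \ref{lem:indep}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} 3)}\label{S:neg}

In this section, $f$ is locally projective and is neither finite nor constant. We may replace $Y$ by an open subset and $X$ by its inverse image, and we do so without changing the notation.

In Sections \ref{s:surf} and \ref{s:coord}, we find a surface and suitable coordinates on it. In Section \ref{s:mod}, we construct $\cM$. In Section \ref{s:red}, we reduce the study of $f_+\cM$ to that of a glued sheaf on a curve. In Section \ref{s:end}, we apply Proposition \ref{prop:crit} to this sheaf.

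\subsection{A surface through a contracted curve}\label{s:surf}
Since $f$ is not finite, some fibre $X_0=f^{-1}(y_0)$ has positive dimension. We may assume that $Y$ has coordinates $y_1,\dots,y_m$ centred at $y_0$, and that $X$ is closed in $Y\times\PP^N$. Then $X_0$ contains an irreducible projective curve $C$. Since the original map is not constant, it is not constant on any non-empty open set.

\begin{lem}
There is an irreducible closed analytic surface $Z\subset X$ such that $C\subset Z$ and $Z\not\subset X_0$.
\end{lem}

\begin{proof}
Among the irreducible closed analytic subsets which contain $C$ and are not contained in $X_0$, choose $Z$ of minimal dimension $d$. Such subsets exist, for instance a connected component of $X$. We have $d\ge2$. Suppose that $d\ge3$, and let $Z_1,\dots,Z_s$ be the irreducible components of $Z\cap X_0$ of dimension $d-1$.

If $s=0$, take a function $y_i\circ f$ which does not vanish identically on $Z$. If $s\ge1$, take a homogeneous polynomial on $\PP^N$ which vanishes on $C$ but on none of the $Z_j$. It exists because $\dim Z_j\ge2$. In both cases, the zero set in $Z$ contains $C$ and has pure dimension $d-1$. None of its components lies in $X_0$, since such a component would be one of the $Z_j$. A component containing $C$ contradicts the minimality of $d$.
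\end{proof}

\subsection{Coordinates on the surface}\label{s:coord}

\begin{lem}\label{lem:coord}
After possibly changing $y_0$, shrinking $Y$ and changing its coordinates centred at $y_0$, there exist a connected normal surface $S$, a finite map $\nu:S\to X$, and a meromorphic function $z$ on $S$, with the following properties. Write $g=f\circ\nu=(g_1,\dots,g_m)$. There is a chart of the smooth locus of $S$, with coordinates $(z,w)$, which contains a closed bidisc $B=\{|z|\le3,\ |w|\le\epsilon\}$. In this chart,
\begin{equation}\label{eq:g}
g(z,0)=y_0,\qquad g_1=w^\ell\quad\text{for some }\ell\ge1,
\end{equation}
and one of the following holds:
\begin{enumerate}[\indent (I)]
\item $\partial_zg_i\not\equiv0$ for some $i\ge2$;
\item $\ell=1$ and $g_2=\dots=g_m=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu:S\to Z$ be the normalisation. The generic rank of $g$ is $1$ or $2$.

Suppose that it is $2$. We may assume that $g_1\not\equiv0$. Let $C'\subset S$ be an irreducible curve over $C$, and let $z$ be the pull-back of a quotient of linear forms on $\PP^N$ which is not constant on $C$. At a general point $x\in C'$, both $S$ and $C'$ are smooth, $z$ is holomorphic and gives a coordinate on $C'$, and the divisor of $g_1$ is a multiple $\ell C'$. Extracting a root of a unit, we write $g_1=w^\ell$, where $w$ is a local equation of $C'$. Then $(z,w)$ is a chart at $x$. Since $\partial_zg_1=0$ and the generic rank is $2$, (I) holds.

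Suppose that the generic rank is $1$. Choose a smooth point $x\in S$ where $g$ has rank $1$ and $\nu$ is an immersion. Replace $y_0$ by $g(x)$. By the constant rank theorem, there are coordinates centred at $y_0$ such that, near $x$, we have $g=(w,0,\dots,0)$ with $dw\neq0$. Shrink $Y$ to the domain of these coordinates, and replace $S$ by the connected component of its inverse image which contains $x$. The curve $\{w=0\}$ is immersed in $\PP^N$ at $x$, so some quotient $z$ of linear forms gives a coordinate on it. Then $(z,w)$ is a chart at $x$, and (II) holds.

In both cases, we replace $z$ by a large multiple of $z-z(x)$, and we take $\epsilon$ small.
\end{proof}

Since $dz\wedge dg_1\not\equiv0$, a meromorphic vector field on $S$ can be specified by its values on $z$ and $g_1$. Define $\theta$ by
\begin{equation}
\begin{aligned}
&\theta(z)=0,&&\theta(g_1)=1&&\text{in case (I)},\\
&\theta(z)=1,&&\theta(g_1)=\varphi'(z)g_1&&\text{in case (II)}.
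\end{aligned}
\end{equation}
The $\cO_S$-module generated by $\theta(\cO_S)$ is a coherent sheaf of meromorphic functions. Let $\cL$ be its double dual, which is again such a sheaf. In the chart, $\theta$ and $\cL$ are as follows, and we define a second vector field $P$:
\begin{equation}\label{eq:table}
\begin{aligned}
&\text{(I)}&&\theta=\ell^{-1}w^{1-\ell}\partial_w,&&\cL=w^{1-\ell}\cO_S,&&P=a\,\partial_z;\\
&\text{(II)}&&\theta=\partial_z+\varphi'w\,\partial_w,&&\cL=z^{-2}(z-2)^{-2}\cO_S,&&P=a\,\partial_w.
\end{aligned}
\end{equation}
Away from $z=0$ and $z=2$, the vector field $P$ is holomorphic and preserves $\cL$. Moreover,
\begin{equation}\label{eq:comm}
[\theta,P]=0.
\end{equation}
This is clear in case (I). In case (II), the bracket is $(a'-a\varphi')\partial_w=0$.

\subsection{The module}\label{s:mod}
By \eqref{eq:g}, the compact set $g(B\cap\{|w|=\epsilon\})$ does not contain $y_0$. Remove it from $Y$, and replace $X$, $S$ and $B$ by the inverse images of the new $Y$. Then $B$ is closed in $S$, and $B\cap\{|z|<3\}$ is open in $S$. We cover $S$ by the open sets
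\begin{equation}
U_+=B\cap\{|z|<5/4\},\qquad U_-=S\setminus\bigl(B\cap\{|z|\le3/4\}\bigr).
\end{equation}
Their intersection is $W=B\cap\{3/4<|z|<5/4\}$.

Put $\cE=\cO_S\otimes_{\nu^{-1}\cO_X}\nu^{-1}\cD_X$. In local coordinates $x_i$ on $X$, a vector field $\xi$ on $S$ acts on the left by
\begin{equation}\label{eq:act}
\xi(u\otimes Q)=\xi(u)\otimes Q+\sum_iu\,\xi(x_i\circ\nu)\otimes\partial_{x_i}Q.
\end{equation}
On the smooth locus, this is the usual action on $\cD_{S\to X}$. For $\xi=\theta$, it defines a right $\nu^{-1}\cD_X$-linear map $\cE\to\cL\otimes_{\cO_S}\cE$. The target has no $\cO_S$-torsion, so this map is independent of the coordinates at the singular points too. Put
\begin{equation}
\cN=\coker\bigl(\theta:\cE\to\cL\otimes_{\cO_S}\cE\bigr).
\end{equation}
By \eqref{eq:comm}, $P$ induces an endomorphism of $\cN_{|W}$. We define
\begin{equation}
\cM=\nu_*\cN^P.
\end{equation}

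\begin{prop}
The $\cD_X$-module $\cM$ is coherent, and $\dim\Char\cM=n+1$.
\end{prop}

\begin{proof}
Since $\nu$ is finite, every point of $X$ has a neighbourhood whose inverse image is a disjoint union of open sets, each contained in $U_+$ or in $U_-$. So $\cM$ is locally isomorphic to $(\nu_*\cN)^2$. The module $\nu_*\cN$ is the cokernel of a morphism
\[
\nu_*\cO_S\otimes_{\cO_X}\cD_X\to\nu_*\cL\otimes_{\cO_X}\cD_X
\]
of coherent $\cD_X$-modules, hence it is coherent.

Let $S'\subset S$ be a nowhere dense analytic subset outside which $S$ is smooth, $\nu$ is an immersion, and $\theta$ is holomorphic and nowhere zero. Near a point of $\nu(S)\setminus\nu(S')$, the module $\nu_*\cN$ is a finite direct sum of direct images of $\cD_S/\theta\cD_S$ by closed embeddings of codimension $n-2$. Its characteristic variety has dimension $3+(n-2)$ there. The part of $T^*X$ lying over $\nu(S')$ has dimension at most $n+1$, which gives the result.
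\end{proof}

\subsection{Reduction to the fibre}\label{s:red}
Put $R=\cO_{Y,y_0}$ and $T=g^{-1}(y_0)$. Then $T$ is a compact analytic set of dimension one, and $T\cap B=\{|z|\le3,\ w=0\}$. We regard $\Sigma_0$ and $\Sigma_\pm$ as subsets of $T\cap B$, and we set
\begin{equation}
T_+=\Sigma_+,\qquad T_-=T\setminus\bigl(B\cap\{|z|<1\}\bigr).
\end{equation}
These closed sets cover $T$. We have $T_\pm\subset U_\pm$, $T_0=\Sigma_0$ and $\Sigma_-\subset T_-$.

Write $\partial_i=\partial/\partial y_i$, and put
\begin{equation}
\cG=\cO_S\otimes_{g^{-1}\cO_Y}g^{-1}\cD_Y=\bigoplus_\alpha\cO_S\,\partial^\alpha,\qquad
\cH=\coker\bigl(\theta:\cG\to\cL\otimes_{\cO_S}\cG\bigr).
\end{equation}
As in \eqref{eq:act}, vector fields act by
\begin{equation}\label{eq:act2}
\xi(u\,\partial^\alpha)=\xi(u)\,\partial^\alpha+\sum_iu\,\xi(g_i)\,\partial_i\partial^\alpha.
\end{equation}
The restriction of $\cH$ to $T$ is a sheaf of right $R$-modules, and $P$ is $R$-linear.

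\begin{prop}\label{prop:red}
There is a surjective $R$-linear map $(H^1f_+\cM)_{y_0}\to H^1(T,\cH^P)$.
\end{prop}

\begin{proof}
The complex $\mathcal{C}=\cM\otimes^L_{\cD_X}\cD_{X\to Y}$ has bounded cohomology, which lies in degrees $\le0$ and is supported on $\nu(S)$. Tensor products commute with cokernels, with the gluing, and with the finite direct image $\nu_*$. Hence the cohomology sheaf of $\mathcal{C}$ in degree $0$ is $\nu_*\cH^P$.

Put $X_0=f^{-1}(y_0)$. The set $\nu(S)\cap X_0=\nu(T)$ has real dimension two, so sheaves supported on it have no cohomology in degrees $\ge3$. It follows that $H^2(X_0,\tau_{\le-1}\mathcal{C})=0$. By the truncation triangle, the map
\[
H^1(X_0,\mathcal{C})\to H^1(X_0,\nu_*\cH^P)=H^1(T,\cH^P)
\]
is surjective. We conclude by \eqref{eq:stalk}.
\end{proof}

\subsection{End of the proof}\label{s:end}
We restrict all sheaves to $\Sigma=\Sigma_+\cup\Sigma_-$. In each case we define a filtered sheaf $\cH'$ of $R$-modules and a morphism $\cH\to\cH'$ compatible with $P$. We write $\eta_i$ for the symbol of $\partial_i$.

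\underline{Case (I).} Put $\cH'=\cG[w^{-1}]/\theta\cG[w^{-1}]$. Filter $\cG[w^{-1}]$ by $|\alpha|$, and give $\cH'$ the quotient filtration. By \eqref{eq:act2}, $\theta$ raises the filtration by one, and acts on the graded sheaf as the multiplication by $\eta_1+\sum_{i\ge2}\theta(g_i)\eta_i$. This multiplication is injective, so $\gr\cH'$ is its cokernel. Eliminating $\eta_1$, we get
\begin{equation}\label{eq:grI}
\gr\cH'=\cO_S[w^{-1}][\eta_2,\dots,\eta_m].
\end{equation}
Since $\partial_zg_1=0$, the operator $P$ acts on \eqref{eq:grI} as the multiplication by $ap$, where
\[
p=\sum_{i\ge2}(\partial_zg_i)\,\eta_i\neq0.
\]
An element $r\in R$ acts on \eqref{eq:grI} as the multiplication by $r\circ g$.

\underline{Case (II).} Put $\cH'=\cH$. Filter $\cG$ and $\cL\otimes\cG$ by the exponent $\alpha_1$ of $\partial_1$, and give $\cH'$ the quotient filtration. By \eqref{eq:act2}, $\theta$ acts on the graded sheaves as the multiplication by $\varphi'w\eta_1$, which is injective. We have
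\[
\varphi'=-\frac{2\bigl((z-1)^2+1\bigr)}{z^2(z-2)^2},
\]
and $1\pm\sqrt{-1}\notin\Sigma$. So $\varphi'$ generates $\cL$ along $\Sigma$. Therefore, for $k\ge1$,
\begin{equation}\label{eq:grII}
\gr_k\cH'=(\cL/w\cL)[\eta_2,\dots,\eta_m]\,\eta_1^k.
\end{equation}
We regard the sections of $\cL/w\cL$ as meromorphic functions of $z$. The operator $P$ acts on \eqref{eq:grII} as the multiplication by $ap$, where $p=\eta_1$. For $r\in R$, we have
\[
(u\,\partial^\alpha)r=\sum_{\gamma\le\alpha}\binom{\alpha}{\gamma}u\,\bigl((\partial^\gamma r)\circ g\bigr)\,\partial^{\alpha-\gamma},
\]
and $(\partial^\gamma r)\circ g$ is constant modulo $w$. So $r$ preserves the filtration, and on \eqref{eq:grII} it replaces the coefficients by $\C$-linear combinations of them.

\underline{Both cases.} Put $H=\Gamma(\Sigma_0,\cH')$ and $F_k=\Gamma(\Sigma_0,F_k\cH')$. Let $H_\pm$ be the image of $\Gamma(\Sigma_\pm,\cH')$ in $H$. The filtration is exhaustive because $\Sigma_0$ is compact. By \eqref{eq:grI} and \eqref{eq:grII}, for $k\ge1$, a section of $\gr_k\cH'$ over $\Sigma_\bullet$ is a polynomial in $K_\bullet[\eta]$. This defines $\sigma_k:F_k\to K_0[\eta]$. Conditions a), c) and d) of Definition \ref{def:symb} follow from the descriptions above.

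Let us check b). Let $u$ be a section of $\cH'$ over $\Sigma_\pm$ whose restriction to $\Sigma_0$ lies in $F_k$, with $k\ge1$. By compactness, $u$ is a section of $F_j\cH'$ for some $j\ge k$. If $j>k$, its image in $\gr_j\cH'$ vanishes on $\Sigma_0$. It then vanishes on the connected set $\Sigma_\pm$, by \eqref{eq:grI}, \eqref{eq:grII} and analytic continuation. So $u$ is a section of $F_{j-1}\cH'$. By descending induction, we may take $j=k$, and b) follows.

Let $\rho:\Gamma(\Sigma_0,\cH)\to H$ be the natural map. Since $\Sigma_\pm\subset T_\pm$, it sends the restriction of $\Gamma(T_\pm,\cH)$ into $H_\pm$. Let $s_\lambda$ be the class of $e^{\lambda\varphi}\partial_2^2$ in case (I), and of $e^{\lambda\varphi}\partial_1^2$ in case (II). These sections satisfy \eqref{eq:slambda}.

By Proposition \ref{prop:crit}, $H^1(T,\cH^P)$ is not countably generated over $R$. By Proposition \ref{prop:red}, neither is $(H^1f_+\cM)_{y_0}$. This proves Theorem \ref{thm:main} 3). \qed

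\begin{exa}\label{ex:P1}
Let $X=S=\PP^1\times\PP^1$, with affine coordinates $(z,w)$, and let $f$ be the projection to the second factor. Take $U_+=\{|z|<5/4\}$ and $U_-=X\setminus\{|z|\le3/4\}$. The vector fields $\theta$ and $P$ of case (II) are holomorphic on all of $W$, including the points where $w=\infty$, and $\cL=\cO_X$ there. So $\cM$ is defined on all of $X$. Its characteristic variety has dimension $3$, and $H^1f_+\cM$ is not coherent at $w=0$.

With the same $P$, one can also take the locally free module $(\cD_X)^P$ of rank two. Then $\cH=\cG$, with the filtration by the order, and $p$ is the symbol of $\partial_w$. The argument of Section \ref{s:end} applies at every point of $\PP^1$. So the first direct image of this module is not finitely generated at any point.
\end{exa}

\section{Proof of Theorem \ref{thm:main} 2): constant maps}\label{S:const}

We first show, in Section \ref{s:fin}, that the de Rham cohomology of a coherent module on a compact manifold is finite dimensional. The theorem is deduced in Section \ref{s:last}.

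\subsection{Finiteness on a compact manifold}\label{s:fin}

\begin{prop}\label{prop:fin}
If $X$ is compact and $\cM$ is a coherent $\cD_X$-module, then $H^q(X,\cM\otimes^L_{\cD_X}\cO_X)$ is finite dimensional for every $q$.
\end{prop}

\begin{proof}
Choose finitely many coordinate balls $B_i(1)$, $i\in I$, on each of which $\cM$ has a good filtration, such that the concentric balls $B_i(1/2)$ cover $X$. For $\emptyset\neq\alpha\subset I$ and $1/2\le t\le1$, the open set $U_\alpha(t)=\bigcap_{i\in\alpha}B_i(t)$ is Stein.

Following \cite{FK71}, a \emph{system} of radius $t$ is a family of sheaves $\cN_\alpha$ on the $U_\alpha(t)$, with compatible morphisms $\cN_{\alpha|U_\beta(t)}\to\cN_\beta$ for $\alpha\subset\beta$. A system of $\cD$-modules is \emph{free} if $\cN_\beta=\bigoplus_{\alpha\subset\beta}\cD^{r_\alpha}$, the morphisms being the inclusions of summands.

\underline{Step 1: a resolution.} Consider a system of coherent $\cD$-modules of radius $t$ in which each $\cN_\alpha$ has a good filtration. Let $t'<t$. By Cartan's Theorem A, applied to one term of the filtration, finitely many sections generate $\cN_\alpha$ on $U_\alpha(t')$. They define a surjection of systems of radius $t'$ whose source is free. Each term of the kernel is a coherent submodule of a free module, so it has a good filtration again.

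Fix $N$, and iterate this procedure starting from the restrictions of $\cM$. For some $t_0>1/2$, we get a complex $\mathcal{F}^{-N}\to\dots\to\mathcal{F}^0$ of free systems of radius $t_0$, with an augmentation to $\cM$ whose cone has cohomology only in degree $-N-1$.

\underline{Step 2: a complex of Fr\'echet spaces.} For $1/2\le t\le t_0$, let $\check C(t)$ be the total alternating \v Cech complex formed with the spaces
\[
\Gamma\bigl(U_\alpha(t),\mathcal{F}^j_\alpha\otimes_{\cD}\cO\bigr).
\]
These are spaces of vector-valued holomorphic functions, and the differential is given by restrictions and differential operators. So $\check C(t)$ is a complex of Fr\'echet spaces with continuous differential.

Let $\mathrm{Sp}$ be the Spencer resolution of $\cO_X$ by locally free left $\cD_X$-modules, in degrees $[-n,0]$. We have morphisms of complexes of systems
\[
\mathcal{F}\otimes_{\cD}\cO\longleftarrow\mathcal{F}\otimes_{\cD}\mathrm{Sp}\longrightarrow\cM\otimes_{\cD}\mathrm{Sp}.
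\]
The first is a quasi-isomorphism. The cone of the second has cohomology only in degrees $\le-N-1$. Take Godement resolutions, sections over the $U_\alpha(t)$, and total \v Cech complexes. By Cartan's Theorem B, the left-hand term gives a complex quasi-isomorphic to $\check C(t)$. The right-hand term computes $R\Gamma(X,\cM\otimes^L_{\cD_X}\cO_X)$. Sheaves on open subsets of $X$ have no cohomology in degrees $>2n$, and the \v Cech degree is less than $|I|$. So, for $q>2n+|I|-N$,
\begin{equation}\label{eq:cech}
H^q(\check C(t))\simeq H^q(X,\cM\otimes^L_{\cD_X}\cO_X),
\end{equation}
compatibly with the restriction maps in $t$.

\underline{Step 3: compactness.} Given $q$, choose $N$ such that \eqref{eq:cech} holds. Let $Z^q(t)$ be the Fr\'echet space of cocycles. By Montel's theorem, the restriction $c:Z^q(t_0)\to Z^q(1/2)$ is compact. By \eqref{eq:cech}, the map
\[
d+c:\check C^{q-1}(1/2)\oplus Z^q(t_0)\to Z^q(1/2)
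\]
is surjective. By Schwartz's theorem \cite{S53}, the image of $d$ has finite codimension in $Z^q(1/2)$.
\end{proof}

\subsection{End of the proof}\label{s:last}
Let $f$ be proper and constant, with value $y$. Then $X$ is compact. If $\mathfrak{m}$ is the maximal ideal of $\cO_{Y,y}$, we have
\[
\cD_{X\to Y}=\cO_X\otimes_{\C}\bigl(\cD_{Y,y}/\mathfrak{m}\cD_{Y,y}\bigr).
\]
Cohomology on a compact space commutes with direct sums. So $H^qf_+\cM$ is the module supported at $y$ with stalk
\[
H^q(X,\cM\otimes^L_{\cD_X}\cO_X)\otimes_{\C}\bigl(\cD_{Y,y}/\mathfrak{m}\cD_{Y,y}\bigr).
\]
It is coherent by Proposition \ref{prop:fin}. \qed

\end{document}
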